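\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\D}{{\partial}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\TT}{{\mathbb{T}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Multiply twisted knots with few half--twists]{On the geometric type of multiply twisted knots with few half--twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider knots and links whose diagrams are built from regions in
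which several strands twist together.  Purcell showed that six
half--twists per region suffice for the torus decomposition of such a
knot to be read from its generalized augmented link, and asked whether
fewer will do.  We show that five always suffice.  Four suffice at
every region whose crossing circle does not lie on a pair of pants
bounded by crossing circles.  An example shows that this four cannot
be lowered to three, although three is enough for twist regions on two
strands.  The proof replaces the 6--Theorem by an Euler characteristic
argument that uses both the reflection surface and the twisting disks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A knot complement in $S^3$ is cut by a canonical family of tori into
hyperbolic and Seifert fibered pieces \cite{jaco-shalen, johannson,
thurston}.  For diagrams in which several strands twist about one
another, Purcell gave a way to find these pieces.  She encircles each
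region of twisting by an unknot, obtaining a link whose complement has
a reflection.  When every region has at least six half--twists, the
knot inherits its torus decomposition from this link \cite[Theorem
6.4]{purcell:tor}.  In particular it is hyperbolic if the link is
\cite{purcell:hyp}.  The number six comes from the 6--Theorem of Agol
and Lackenby \cite{agol:bounds, lackenby:word}.  Purcell asked whether
it can be lowered, and remarked that each of her examples in which the
geometric type changes has a region with fewer than three half--twists
\cite[Section 1.3]{purcell:tor}.

Better bounds are known in special cases.  When every region has two
strands, Lazarovich, Moriah and Pinsky \cite{lmp} proved that a
connected, prime, twist--reduced diagram with at least two regions and
at least three crossings in each is hyperbolic.  This improved the
bound of six due to Futer and Purcell \cite{futer-purcell}, and it is
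sharp.  A{\"i}t-Nouh, Matignon and Motegi \cite{amm} treated an unknot
twisted at least two full times along a single circle.  De Paiva and
Purcell \cite{depaiva-purcell} proved hyperbolicity for families of
T--links with few full twists.  For arbitrary diagrams and arbitrary
numbers of strands, we know of no earlier bound below six.

\subsection{Generalized augmented links}

We follow the terminology of \cite{purcell:tor}.  A \emph{generalized
twist region} in a diagram of a link $K\subset S^3$ consists of two or
more parallel strands running along a twisted ribbon.  Each flip of
the ribbon is a \emph{half--twist}.  Fix a partition of all crossings
into such regions, called a \emph{maximal twist region selection}, and
let $c_i$ be the number of half--twists in the $i$th region.  We
assume there is at least one region.

Surround the $i$th region by an unknot $C_i$, its \emph{crossing
circle}.  The $C_i$ bound disjoint \emph{twisting disks} $D_i$
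transverse to the ribbons.  Adding the $C_i$ to $K$ and undoing all
full twists gives the \emph{augmentation} $L$.  Write $N$ for the
exterior of $L$, and $\lambda_i$ for the longitude of $C_i$.  The
exterior of $K$ is recovered by Dehn filling $N$ along a slope $s_i$
on each crossing circle.  This filling is called \emph{twisting}.

The augmentation is \emph{reduced} if two conditions hold.  First,
each $D_i$ meets $K$ at least twice, and no embedded disk bounded by
$C_i$ and missing the other crossing circles meets $K$ fewer times.
Second, no embedded annulus in $N$ joins $\lambda_i$ to $\lambda_j$
for $i\neq j$.  A reduced augmentation of a knot is non--split
\cite[Section 3]{purcell:tor}.

\begin{define}
A crossing circle $C_i$ is \emph{belted} if some map of a pair of
pants into $N$ sends each of the three boundary curves to a longitude
of a crossing circle, and sends at least one to $\lambda_i$.  The
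diagram satisfies \emph{condition $(*)$} if
\[
c_i\geq 4 \ \text{ for every } i, \qquad\text{and}\qquad
c_i\geq 5 \ \text{ whenever $C_i$ is belted.}
\]
\label{def:belted}
\end{define}

Thus $(*)$ holds whenever each region has at least five half--twists.
If $\lambda_i,\lambda_j,\lambda_k$ bound a pair of pants as in the
definition, then
\begin{equation}
\pm\,{\rm lk}(C_i,K)\pm{\rm lk}(C_j,K)\pm{\rm lk}(C_k,K)=0
\label{eq:lk}
\end{equation}
for some choice of signs.  This often shows that no circle is belted.
For instance, if every region has an odd number of strands, then $(*)$
asks only for four half--twists per region.

\subsection{Results}

In Sections \ref{sec:reflect} through \ref{sec:hyp} we prove a Dehn
filling theorem for hyperbolic manifolds with a reflection, Theorem
\ref{thm:filling}.  For links it reads as follows.

\begin{named}{Corollary \ref{cor:hyp}}
If a diagram of a link $K$ satisfies $(*)$ and its augmentation is
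hyperbolic, then $K$ is hyperbolic.
\end{named}

In Section \ref{sec:tori} we apply the filling theorem to the pieces
of the JSJ decomposition of $N$.  Call a piece a \emph{collar} if it
is the product of a pair of pants and a circle, and one of its
boundary tori surrounds a crossing circle $C_i$ and has fiber
$\lambda_i$.  Our main result is the following.

\begin{named}{Theorem \ref{thm:main}}
Let $K$ be a knot or link in $S^3$ with a diagram satisfying $(*)$,
whose augmentation $L$ is reduced and non--split.  Let $\TT$ be the
JSJ family of tori of $S^3-L$.  Then the exterior of $K$ is
irreducible with incompressible boundary, and:
\begin{enumerate}
\item Each torus of $\TT$ may be taken invariant under the reflection
of $S^3-L$, and is essential in $S^3-K$.
\item Twisting turns each collar into $T^2\times I$.  It turns every
other piece into a piece of the same geometric type, hyperbolic or
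Seifert fibered.
\item Each collar is bounded by two tori of $\TT$.  Deleting one of
these for each collar gives the JSJ family of $S^3-K$.
\end{enumerate}
\end{named}

One might expect the bound of three from \cite{lmp} to extend to any
number of strands.  In Section \ref{sec:example} we show that it does
not.

\begin{named}{Theorem \ref{thm:example}}
The $(2,5)$ torus knot has a diagram with two generalized twist
regions, each with three half--twists, whose augmentation is reduced
and hyperbolic and has no belted crossing circle.
\end{named}

\subsection{Comments and a remaining question}

For diagrams with no belted circle, the results above show that the
optimal number of half--twists is exactly four.  For all diagrams they
show that it is four or five.  We have not been able to decide which:
we do not know whether the second clause of $(*)$ can be dropped.  We
also make no volume estimates below the seven half--twists used for
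that purpose in \cite{purcell:hyp, purcell:tor}.

The proof cuts a surface along Purcell's reflection surface and
assigns angles to the corners of the resulting polygons.  Arguments
with combinatorial area of this kind appear in \cite{lackenby:word}
and \cite{futer-purcell}, and a redistribution of Euler characteristic
is the main tool of \cite{lmp}.  The difficulty particular to many
strands is that one crossing circle may be parallel into the twisting
disk of another.  We handle this by ordering the crossing circles by
the sizes of their disks.  The order directs some edges of the
polygons, and extra angle is supplied only along directed edges or at
corners where a twisting disk cuts across a large polygon.

\section{Reflection}
\label{sec:reflect}

We start from the following facts, which are contained in
\cite[Proposition 2.1]{purcell:tor} and in Proposition 3.5 and the
proof of Lemma 4.1 of \cite{purcell:hyp}.

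\begin{prop}[Purcell]
The exterior $N$ of an augmentation has an orientation reversing
involution $\sigma$ whose fixed set is a properly embedded surface
$P$, with these properties.
\begin{enumerate}
\item Every boundary torus of $N$ meets $P$.  The involution reverses
each $\lambda_i$ and each meridian of $K$.
\item Each punctured disk $D_i\cap N$ is invariant, and is cut by $P$
into two disks.  Cutting $N$ along $P$ and all these disks gives two
balls.
\item The slope $s_i$ has geometric intersection number $1$ with
$\lambda_i$, and $c_i$ with $\D P$.
\end{enumerate}
\label{prop:reflect}
\end{prop}

\subsection{Hyperbolic manifolds with a reflection}

Until the end of the proof of Theorem \ref{thm:filling}, we work in
the following setting.  Let $X$ be a compact, connected, orientable
3--manifold whose interior is hyperbolic of finite volume.  Let
$\sigma$ be an orientation reversing involution of $X$ whose fixed set
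is a properly embedded surface $P$.  Let $T_1,\dots,T_t$, with $t\geq
1$, be some of the boundary tori that meet $P$.  We call these the
\emph{crossing tori}.

By Mostow--Prasad rigidity and \cite{tollefson}, we may assume that
$\sigma$ is an isometry, so that $P$ is totally geodesic.  We regard
$X$ as the complement of small invariant cusp neighborhoods.  On a
boundary torus $T$ meeting $P$, the map $\sigma$ is a Euclidean
reflection.  So $P\cap T$ is one geodesic or two parallel ones, and
the perpendicular slope is the only slope reversed by $\sigma$.  On
$T_i$ we denote the perpendicular slope by $\lambda_i$.  We define
\emph{belted} crossing tori as in Definition \ref{def:belted}.

The quotient $Q=X/\sigma$ is a compact 3--manifold, possibly
non--orientable.  Each boundary torus meeting $P$ projects to an
annulus or a M\"obius band in $\D Q$, which we call a \emph{band}.
Let $A_i$ be the band coming from $T_i$.

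\begin{define}
A \emph{half--disk} for $T_i$ is a map of a disk into $Q$ whose
boundary curve lies in $\D Q$, is transverse to $\D P$, meets $A_i$ in
a single arc, which is essential in $A_i$, and misses $A_j$ for all
$j\neq i$.  Its \emph{length} is the number of arcs in which the
boundary curve meets the remaining bands.
\label{def:half-disk}
\end{define}

We assume that every crossing torus has a half--disk, and we write
$m_i$ for the least length of a half--disk for $T_i$.

\subsection{Mirrors and strips}

The universal cover $\widetilde X$ is $\HH^3$ with open horoballs
removed.  The lifts of $P$ lie in disjoint planes, and we call them
\emph{mirrors}.  They cut $\widetilde X$ into \emph{chambers}, whose
adjacency graph is a tree.  The group generated by $\pi_1(X)$ and a
lift of $\sigma$ contains the reflection in each mirror and is
transitive on chambers.  Each chamber $\Omega$ is a universal cover of
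$Q$.

The bands lift to \emph{strips} in $\Omega$.  A strip is the part of a
horosphere between two mirrors that are tangent at its center; these
two mirrors are the \emph{ends} of the strip.  A strip is \emph{red}
if it covers some $A_i$, and \emph{blue} otherwise.  Let
$\Gamma(\Omega)$ be the graph with a vertex for each mirror of
$\Omega$ and an edge for each strip.  Two disjoint planes share at
most one ideal point, and a horosphere meets $\Omega$ in at most one
strip.  Hence
\begin{equation}
\Gamma(\Omega) \text{ has no loops and no multiple edges.}
\label{eq:simple}
\end{equation}

For mirrors $\Pi,\Pi'$ of $\Omega$, let $d(\Pi,\Pi')$ be the least
length of a path of blue strips joining them, or $\infty$ if there is
none.  The \emph{size} of a strip is the distance between its ends.
Blue strips have size $1$.  A half--disk lifts to $\Omega$, where its
boundary gives a blue path between the ends of a red strip.
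Conversely, every such path gives a half--disk, because $\Omega$ is
simply connected.  So a red strip over $A_i$ has size $m_i$, and
$m_i\geq 2$ by \eqref{eq:simple}.  In particular, $X$ has a boundary
torus that is not a crossing torus.

\begin{define}
Let $e$ be a red strip of $\Omega$ with ends $\Pi,\Pi'$.  A mirror
$g\neq\Pi,\Pi'$ of $\Omega$ is \emph{inner} for $e$ if
$d(\Pi,g)+d(g,\Pi')=d(\Pi,\Pi')$.
\end{define}

\begin{lemma}
If three red strips form a cycle in $\Gamma(\Omega)$, then the
corresponding crossing tori are belted.
\label{lemma:belt}
\end{lemma}

\begin{proof}
Join perpendicular segments across the three strips by arcs in the
three mirrors.  The resulting loop bounds a singular hexagon in
$\Omega$.  Project the hexagon to $X$, and glue it to its image under
$\sigma$ along the three sides in $P$.  This gives a map of a pair of
pants.  Each boundary curve is the union of a perpendicular segment
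and its reflection, so has slope $\lambda_j$ for some $j$.
\end{proof}

\subsection{Shortest half--disks}

\begin{lemma}
There are disjoint, properly embedded half--disks $H_1,\dots,H_t$ of
lengths $m_1,\dots,m_t$, meeting the bands in perpendicular segments.
\label{lemma:half-disks}
\end{lemma}

\begin{proof}
Take a half--disk for $T_i$ of length $m_i$.  By minimality, all its
arcs in bands are essential.  Homotope them to disjoint perpendicular
segments, and put the rest of the map in general position.
Intersection number mod $2$ with the core of $A_i$ is a homomorphism
on the fundamental group of the relevant component of $\D Q$, and is
nonzero on the boundary curve.  The loop theorem gives a properly
embedded disk on whose boundary this homomorphism is nonzero.  We use
the theorem in the form given by the tower proof \cite[Chapter
4]{hempel}: the new boundary curve is assembled from the subarcs into
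which double points divide the old one, each being used at most once.
So the new disk is an embedded half--disk of length at most $m_i$,
hence exactly $m_i$.

Now suppose $H_1,\dots,H_{j-1}$ have been chosen disjoint.  Consider
the embedded half--disks for $T_j$ of length $m_j$ that are transverse
to the earlier disks and meet the bands in perpendicular segments not
used by them.  Let $H_j$ be one with the fewest components of
intersection with the earlier disks.  There is no circle of
intersection, since surgering $H_j$ along one that is innermost in an
earlier disk would reduce the number.

Suppose $H_j$ meets $H_l$ in arcs.  At least two subdisks of $H_l$ are
cut off by outermost arcs, so one of them, say $O$, misses $A_l$.  Its
arc divides $H_j$ into a disk $Y$ meeting $A_j$ and a disk $Z$ missing
$A_j$.  Let $o$ and $z$ be the numbers of segments in which $O$ and
$Z$ meet the bands.  Replacing $O$ by $Z$ in $H_l$ gives a possibly
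singular half--disk for $T_l$ of length $m_l-o+z$.  Thus $o\leq z$.
But then $Y\cup O$, pushed off $H_l$ along $O$, is an embedded
half--disk for $T_j$ of length at most $m_j$ with fewer intersections.
This contradiction shows that $H_j$ misses the earlier disks.
\end{proof}

Let $E_i\subset X$ be the preimage of $H_i$.  The $E_i$ are disjoint
surfaces whose boundary curves are geodesics perpendicular to $P$.
The surface $E_i$ meets $T_i$ in a single curve, of slope $\lambda_i$,
and misses the other crossing tori.

\begin{lemma}
Let $\widetilde E$ be a component of the preimage of $E_i$ in
$\widetilde X$, and suppose it meets a red strip $e$ of a chamber
$\Omega$.  Then each mirror of $\Omega$ that meets $\widetilde E$ is
either an end of $e$ or inner for $e$.
\label{lemma:wall}
\end{lemma}

\begin{proof}
The surface $\widetilde E$ is tiled by lifts of $H_i$, each glued to
its reflections along its sides in mirrors.  The boundary of a tile
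traces a red strip together with a shortest blue path between the ends
of that strip.  In particular, a tile meets each mirror in at most one
side.  So the adjacency graph of the tiles maps locally injectively,
and hence injectively, to the tree of chambers.  Therefore $\widetilde
E\cap\Omega$ is a single tile.  Its red strip is $e$, and the mirrors
it meets lie on a shortest blue path between the ends of $e$.
\end{proof}

\section{Essential surfaces}
\label{sec:surfaces}

On each $T_i$ fix a slope $s_i$ that meets $\lambda_i$ once and meets
$\D P$ in $c_i\geq 4$ points.  Let $M$ be the manifold obtained by
filling $X$ along these slopes.  Throughout this section we suppose
that $M$ is not hyperbolic.

\subsection{Faces}

\begin{lemma}
There is a connected, two--sided, incompressible and
$\D$--incompressible surface $F\subset X$ with the following
properties.  It has $V\geq 1$ boundary curves on crossing tori, those
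on $T_i$ have slope $s_i$, and $\chi(F)\geq -V$.
\label{lemma:F}
\end{lemma}

\begin{proof}
Since $\D M\neq\emptyset$, Thurston's theorem \cite{thurston} gives an
essential sphere, disk, torus or annulus in $M$.  Take the first type
on this list that occurs.  Among essential surfaces of that type,
choose $\widehat F$ to meet the filling solid tori in the least number
$V$ of meridian disks.  Put $F=\widehat F\cap X$.  Then $V\geq 1$
because $X$ is hyperbolic, and $\chi(F)=\chi(\widehat F)-V\geq -V$.

The boundary of a compressing disk for $F$ would bound a disk in
$\widehat F$ containing a meridian disk, and would bound two such
disks if $\widehat F$ is a sphere.  Surgery would give an essential
surface of the same type with smaller $V$.  So $F$ is incompressible.
As $X$ is irreducible with torus boundary, $F$ is $\D$--incompressible
unless it is a boundary parallel annulus.  In that case $\widehat F$
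would be a sphere bounding a ball.
\end{proof}

It follows that $F$ is $\pi_1$--injective, and that no essential arc
of $F$ is homotopic rel endpoints into $\D X$.  Isotope $F$ so that
its boundary curves are Euclidean geodesics, and so that it is
transverse to $P$ and to the $E_i$.  Since $P$ is $\pi_1$--injective
and $X$ is irreducible, an innermost disk argument lets us assume that
no curve of $F\cap P$ bounds a disk in $F$.

We call the boundary curves of $F$ \emph{vertices}.  A vertex is
\emph{red} if it lies on a crossing torus, and \emph{blue} otherwise.
The \emph{size} $|v|$ of a vertex is $m_i$ if $v\subset T_i$, and is
$1$ if $v$ is blue.  The arcs of $F\cap P$ are \emph{edges}.  Cutting
$F$ along all of $F\cap P$ gives the \emph{faces}.  The boundary of a
face consists of closed curves, and of circuits in which \emph{sides},
which are copies of edges, alternate with \emph{corners}, which are
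arcs of vertices.  A red vertex on $T_i$ has $c_i$ corners.  The words
triangle, quadrilateral, and so on always refer to faces that are
disks.  A triangle is \emph{red} if all three of its corners are red.

\begin{lemma}
The two endpoints of a lifted edge lie on distinct horospheres.  A
disk face with $n$ corners has $n\geq 3$.  It lifts to a chamber
$\Omega$, where its boundary traces a closed walk of length $n$ in
$\Gamma(\Omega)$, and this walk is an embedded cycle if $n\leq 5$.
\label{lemma:faces}
\end{lemma}

\begin{proof}
If both endpoints were on one horosphere, the edge would be homotopic
into $\D X$, and so would be parallel in $F$ to a subarc of a vertex.
That subarc would lift to a straight segment transverse to the mirrors
with both endpoints on the same mirror.  This is impossible.

A disk face has at least one corner, because no curve of $F\cap P$
bounds a disk in $F$ and $F$ is not a disk.  In its lift, the sides
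lie on mirrors and the corners run across strips.  Consecutive corners
lie on distinct strips, by the first paragraph.  By \eqref{eq:simple},
the walk can return to a mirror only after three or more steps.  The
remaining claims follow.
\end{proof}

\subsection{Outgoing edges}

Consider an edge with one end at a red vertex $u$ and the other at a
vertex $v$.  Lift it to a mirror $\Pi$, and choose one of the two
chambers adjacent to $\Pi$.  In that chamber, the end at $u$ lies on a
strip $e$ with ends $\Pi,\Pi'$, and the end at $v$ lies on a strip
with ends $\Pi,g$.  By Lemma \ref{lemma:faces} and \eqref{eq:simple},
we have $g\neq\Pi,\Pi'$.

\begin{define}
The edge is \emph{outgoing} at $u$ if $g$ is inner for $e$.
\end{define}

The choice of chamber does not matter, since reflection in $\Pi$
exchanges the two chambers and preserves colors of strips.  For an
outgoing edge we have
\begin{equation}
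|v|=d(\Pi,g)<d(\Pi,\Pi')=|u|.
\label{eq:size}
\end{equation}
In particular, no edge is outgoing at both ends.

\begin{lemma}
Let $u$ be a red vertex.
\begin{enumerate}
\item If a corner at $u$ belongs to a triangle, and one of the two
sides at that corner is outgoing at $u$, then so is the other.
\item Some corner at $u$ does not belong to a triangle.
\end{enumerate}
\label{lemma:triangles}
\end{lemma}

\begin{proof}
For (1), the mirror $g$ is the same for both sides: it is the third
mirror of the triangle.

For (2), lift $u$ to a line in a horosphere centered at $\infty$ in
the upper half space, normalized so that the mirrors through $\infty$
are the planes $y=k$ for integers $k$.  The line crosses each of these
once.  The lifted edge starting from it in the plane $y=k$ ends on a
horosphere centered at some point $(x_k,k)$ of the boundary plane.
Suppose the corner between $y=k$ and $y=k+1$ belongs to a triangle.
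Its third mirror is bounded by a circle tangent to the lines $y=k$ and
$y=k+1$, at $(x_k,k)$ and $(x_{k+1},k+1)$.  Hence $x_k=x_{k+1}$.

If all corners at $u$ belong to triangles, then $x_k$ is constant.
But the set of points $(x_k,k)$ is preserved by the translation
corresponding to the slope $s_i$ of $u$.  So this translation is
perpendicular to the mirrors, and $s_i=\lambda_i$, a contradiction.
\end{proof}

\subsection{Marked corners}

We now use the surfaces $E_i$ to locate a large face at each red
vertex that has no outgoing edge.

\begin{lemma}
For each red vertex $u$ with no outgoing edge, we may choose a corner
at $u$, called \emph{marked}, and a properly embedded arc $\beta_u$
starting at that corner in its face, such that:
\begin{enumerate}
\item Any two of these arcs in the same face are disjoint or equal.
\item If the face is a disk, then at least two corners lie on each
side of $\beta_u$, not counting corners that contain its endpoints.
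\end{enumerate}
In particular, triangles and quadrilaterals have no marked corners.
\label{lemma:marked}
\end{lemma}

\begin{proof}
A red vertex $u\subset T_i$ meets $E_i$ exactly once, since $s_i$
meets $\lambda_i$ once.  Let $\delta_u$ be the arc of $F\cap E_i$
starting at that point.  Its other endpoint is on a different vertex,
so it is essential in $F$.  Any two of the arcs $\delta_u$ are
disjoint or equal.  Isotope their union in $F$, letting endpoints
slide along $\D F$, until it forms no bigons or half--bigons with
$F\cap P$.  Call the resulting arcs $\delta_u'$.  If $u$ has no
outgoing edge, mark the corner at which $\delta'_u$ starts, and let
$\beta_u$ be the initial segment of $\delta_u'$ in that face.  Then
(1) holds.

Suppose the face $f$ is a disk.  Pass to the universal cover of $F$,
mapped into $\widetilde X$.  Choose a lift of $f$, lying in a chamber
$\Omega$, with the marked corner on a strip $e$.  Take the
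corresponding lifts of $\delta_u'$ and $\delta_u$.  They join the same
two boundary lines, and the lift of $\delta_u$ lies in a component
$\widetilde E$ of the preimage of $E_i$.  Where $\widetilde E$ meets a
horosphere, it does so in lines perpendicular to the mirrors, so it
crosses every strip of that horosphere.  In particular it meets $e$.
We also obtain two further facts.
\begin{enumerate}
\item[(a)] If $\beta_u$ ends at a corner of $f$, then both ends of the
strip of that corner meet $\widetilde E$.
\item[(b)] If $\beta_u$ ends on a side of $f$, then the mirror of that
side meets $\widetilde E$.
\end{enumerate}
To see (b), note that there are no bigons or half--bigons, so a lifted
edge crossed by the lift of $\delta_u'$ separates the two boundary
lines.  The lift of $\delta_u$ must then cross it too.

Now suppose that fewer than two corners lie on one side of $\beta_u$.
Going around $f$ in that direction from the marked corner, we meet a
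side $\varepsilon$, a corner $\kappa$, a side $\varepsilon'$, and a
corner $\kappa'$.  The arc $\beta_u$ ends on one of these four.  It
cannot end on $\varepsilon$, since that would give a half--bigon.  In
the other three cases, (a) and (b) show that the mirror $g$ of
$\varepsilon'$ meets $\widetilde E$.  As observed above, $g$ is not an
end of $e$.  So $g$ is inner for $e$, by Lemma \ref{lemma:wall}, and
$\varepsilon$ is outgoing at $u$.  This contradiction proves (2).
\end{proof}

\section{The hyperbolic case}
\label{sec:hyp}

\begin{theorem}
Let $X$, $\sigma$, $P$ and $T_1,\dots,T_t$ be as in Section
\ref{sec:reflect}, with a half--disk for each $T_i$.  Let $s_i$ be a
slope on $T_i$ whose geometric intersection numbers with $\lambda_i$
and $\D P$ are $1$ and $c_i$.  Suppose that $c_i\geq 4$ for all $i$,
and that $c_i\geq 5$ if $T_i$ is belted.  Then Dehn filling $X$ along
$s_1,\dots,s_t$ gives a hyperbolic manifold.
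\label{thm:filling}
\end{theorem}

Suppose not, and let $F$ be the surface of Section \ref{sec:surfaces}.
We will assign angles to its corners and compare them with areas of
faces.

\subsection{Angles}

Call a red vertex, or a corner at it, belted if its torus is belted.
By Lemma \ref{lemma:belt}, all corners of a red triangle are belted.

Give each blue corner the angle $0$, and each red corner that is not
belted the angle $\pi/2$.  At a belted vertex $u$, give each corner
the angle $\pi/3$, and then distribute a further $\pi/3$ as follows.
\begin{itemize}
\item If $u$ has no outgoing edge, add $\pi/3$ to its marked corner.
\item Otherwise choose an outgoing edge at $u$.  Starting from it,
travel around $u$ in each of the two directions, and stop at the first
corner that does not belong to a red triangle.  Add $\pi/6$ to that
corner, and \emph{charge} this amount to the side through which the
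corner was entered.
\end{itemize}
In the second case, Lemma \ref{lemma:triangles} shows that both trips
stop, and that the charged sides are outgoing at $u$.  If both trips
stop at the same corner, we call it \emph{double}.  Both sides at a
double corner are charged, and all other corners at its vertex belong
to red triangles.

The angle sum at a red vertex is either $c_i\pi/2$ with $c_i\geq 4$,
or $(c_i+1)\pi/3$ with $c_i\geq 5$.  So it is at least $2\pi$.  Call a
corner \emph{heavy} if it is double, or is belted and marked.  Heavy
corners have angle $2\pi/3$, and all others have angle at most
$\pi/2$.  We record two facts about any face.
\begin{enumerate}
\item[(i)] Each side is charged at most once, since it is outgoing at
no more than one end.  Hence double corners are never adjacent.
\item[(ii)] The two corners adjacent to a double corner are belted,
since a red triangle lies across each of its sides.
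\end{enumerate}

For a face $f$ with $n$ corners, define its \emph{area} to be
$a(f)=\pi(n-2\chi(f))$, and let $\theta(f)$ be the sum of its angles.

\begin{lemma}
Every face satisfies $\theta(f)\leq a(f)$.  If equality holds and $f$
has a corner, then $f$ is a triangle, or a quadrilateral with no blue
corner.
\label{lemma:area}
\end{lemma}

\begin{proof}
If $f$ is not a disk, then $a(f)\geq n\pi$ and $\theta(f)\leq
2n\pi/3$, and the lemma holds.  So let $f$ be a disk.  Then
$a(f)=(n-2)\pi$, and $n\geq 3$ by Lemma \ref{lemma:faces}.

\smallskip
\emph{Triangles.}  No corner is marked, by Lemma \ref{lemma:marked},
and none is double, by Lemma \ref{lemma:triangles}(2).  If $f$ has a
blue corner, then $\theta(f)\leq 2\cdot\pi/2$.  If $f$ is red, then
its corners are belted and receive nothing extra, so $\theta(f)=\pi$.

\smallskip
\emph{Quadrilaterals.}  No corner is marked.  If some corner is blue,
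the other three are not all heavy, by (i), so $\theta(f)<2\pi$.  If no
corner is double, then $\theta(f)\leq 4\cdot\pi/2$.

It remains to consider four red corners, one of them double.  Lift $f$
to $\Omega$.  Let its mirrors be $\Pi,g,g',\Pi'$ in cyclic order, with
the double corner between $\Pi'$ and $\Pi$.  Across the side in $\Pi$
lies a red triangle.  Reflecting it in $\Pi$, we see that $\Pi,\Pi',g$
is a red cycle of $\Gamma(\Omega)$.  Likewise, reflection in $\Pi'$
shows that $\Pi,\Pi',g'$ is a red cycle.  So $\Pi$ is joined to both
$g$ and $g'$ by red strips, and $\Pi,g,g'$ is a red cycle as well.
Each corner of $f$ lies on one of these three cycles, so is belted by
Lemma \ref{lemma:belt}.  By (i),
\[
\theta(f)\leq 4\cdot\frac{\pi}{3}+4\cdot\frac{\pi}{6}=2\pi.
\]

\smallskip
\emph{Pentagons.}  If at most two corners are heavy, then
$\theta(f)\leq 4\pi/3+3\pi/2=17\pi/6<3\pi$.  Suppose at least three
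are heavy.  By Lemma \ref{lemma:marked}(2), the arc from a marked
corner ends on the opposite side.  Two such arcs would cross, so at
most one corner is marked.  By (i), at most two are double.  Hence one
is marked and two are double.  Every corner is then double or adjacent
to a double corner, so all five are belted, by (ii).  Using (i) again,
\[
\theta(f)\leq 5\cdot\frac{\pi}{3}+\frac{\pi}{3}+5\cdot\frac{\pi}{6}
=\frac{17\pi}{6}<3\pi.
\]

\smallskip
\emph{Hexagons.}  Here $\theta(f)<4\pi$ unless all six corners are
heavy.  Suppose they are.  By (i), some corner is marked.  An
outermost arc $\beta_u$ in $f$ cuts off at least two consecutive
corners, none of them marked.  These are double, contradicting (i).

\smallskip
Finally, if $n\geq 7$ then $\theta(f)\leq 2n\pi/3<(n-2)\pi$.
\end{proof}

\subsection{The filling theorem}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Each edge gives two sides, and each face has as many sides as corners.
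Hence the areas of the faces sum to $-2\pi\chi(F)$.  By Lemmas
\ref{lemma:F} and \ref{lemma:area},
\[
2\pi V\;\leq\;\sum_f\theta(f)\;\leq\;\sum_f a(f)\;=\;-2\pi\chi(F)\;\leq\;2\pi V.
\]
So equality holds for every face.  Thus every face with a corner is a
triangle or a quadrilateral, and every face with a blue corner is a
triangle.

Let $u$ be a red vertex of least size.  No corner is marked, so $u$
has an outgoing edge, by Lemma \ref{lemma:marked}.  By
\eqref{eq:size}, any outgoing edge at $u$ ends at a blue vertex.  The
faces on both sides of such an edge are therefore triangles.  By Lemma
\ref{lemma:triangles}(1), the neighboring edges at $u$ are outgoing as
well.  Continuing around $u$, we find that every corner at $u$ belongs
to a triangle.  This contradicts Lemma \ref{lemma:triangles}(2).
\end{proof}

\begin{corollary}
If a diagram of a link $K$ satisfies $(*)$ and its augmentation is
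hyperbolic, then $K$ is hyperbolic.
\label{cor:hyp}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:filling} to $X=N$.  By Proposition
\ref{prop:reflect}, the quotients $(D_i\cap N)/\sigma$ are
half--disks, and the slopes $s_i$ have the required intersection
numbers.
\end{proof}

\section{Essential tori and applications to knots}
\label{sec:tori}

In this section $L$ is a reduced, non--split augmentation of a diagram
satisfying $(*)$.  Its exterior $N$ is irreducible and has at least
two boundary tori, so $\D N$ is incompressible.  We write $T_i$ for
the boundary torus around $C_i$.  If $X$ is a piece of the JSJ
decomposition of $N$, let $X(s)$ be the result of filling each
$T_i\subset\D X$ along $s_i$.

By the equivariant torus decomposition theorem
\cite{meeks-scott}, we may take the JSJ family $\TT$ to be invariant
under $\sigma$.  By Proposition \ref{prop:reflect}(2), $N$ cut along
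$P$ is a union of handlebodies.  So every torus of $\TT$ meets $P$,
and is therefore preserved by $\sigma$.  Each such torus separates
$N$, and $\sigma$ does not exchange its sides, because $\sigma$
preserves each component of $\D N$.  Thus $\sigma$ preserves every
piece, and acts as a reflection on every boundary torus of a piece.

\subsection{Hyperbolic pieces}

\begin{lemma}
If $X$ is a hyperbolic piece, then $X(s)$ is hyperbolic.
\label{lemma:hyp-piece}
\end{lemma}

\begin{proof}
We may assume $\D X$ contains some $T_i$.  A torus that is belted in
$X$ is belted in $N$.  So by Theorem \ref{thm:filling}, we need only
find a half--disk in $X/\sigma$ for each $T_i\subset \D X$.

Make the disk $H=(D_i\cap N)/\sigma$ transverse to $\TT/\sigma$.  Let
$H'$ be the component of $H\cap(X/\sigma)$ that meets the band $A_i$.
It is a disk with holes.  Its outer boundary curve crosses $A_i$ once
and misses the bands of the other crossing circles.  Each remaining
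boundary curve bounds a disk in the interior of $H$, so it lifts to a
curve on $\TT$ that is null--homotopic in $N$.  Since $\TT$ is
incompressible, that curve is null--homotopic in $X$.  Capping off
these curves gives a half--disk.
\end{proof}

\subsection{Seifert fibered pieces}

The following lemma refines the analysis in \cite[Sections 3 and
4]{purcell:tor}.  We give a direct proof.

\begin{lemma}
Let $X$ be a Seifert fibered piece.  Then $\D X$ contains at most one
of the $T_i$, and the fibration extends over $X(s)$.  The manifold
$X(s)$ is not a solid torus, and it is $T^2\times I$ exactly when $X$
is a collar.  The other two boundary tori of a collar belong to $\TT$.
\label{lemma:sf-piece}
\end{lemma}

\begin{proof}
No annulus in $N$ joins $\lambda_i$ to a meridian of $K$.  Otherwise
$C_i$ would bound a disk that meets $K$ once and misses the other
crossing circles, whereas $L$ is reduced.  In particular $N$ is not
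$T^2\times I$, for then the slopes reversed by $\sigma$ on its two
boundary tori would be joined by an annulus.  So $X$ is not $T^2\times
I$, nor is it a solid torus.

Since $X$ lies in $S^3$, its base orbifold is planar, its fibration is
unique up to isotopy, and the regular fiber $\varphi$ generates the
center of $\pi_1(X)$.  So $\sigma_*\varphi=\pm\varphi$.  We say that
$X$ has \emph{type $+$} or \emph{type $-$} accordingly.  In type $+$,
the fiber has the slope of $\D P$ on every boundary torus.  In type
$-$, it has the slope reversed by $\sigma$.  If $\D X$ contains no
$T_i$ there is nothing more to prove, so suppose $T_i\subset\D X$.

Suppose $X$ has type $+$.  A fiber near $T_i$ has nonzero algebraic
intersection number with the oriented surface $D_i\cap N$.  A fiber
near any other $T_j$ would miss that surface.  Regular fibers are
homologous, so $\D X$ contains no other $T_j$.  The slope $s_i$ meets
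the fiber $c_i$ or $c_i/2$ times, hence at least twice.  Therefore the
fibration extends, with a new exceptional fiber, and $X(s)$ is not
$T^2\times I$.  It could be a solid torus only if the base of $X$ were
an annulus with no cone point, that is, only if $X$ were $T^2\times
I$.

Suppose $X$ has type $-$.  Any two boundary tori of $X$ are joined by
a vertical annulus.  Since $L$ is reduced, and by the first paragraph,
all boundary tori of $X$ other than $T_i$ belong to $\TT$.  The slope
$s_i$ meets the fiber $\lambda_i$ once, so the fibration extends with
no new exceptional fiber.  Hence $X(s)$ is $T^2\times I$ exactly when
the base of $X$ is a pair of pants with no cone point, that is, when
$X$ is a collar.

It remains to rule out that $X(s)$ is a solid torus in type $-$.  The
base of $X$ would be an annulus with one cone point, of order $q\geq
2$.  The meridian of $C_i$ also meets the fiber once.  So the union of
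$X$ with the neighborhood of $C_i$ would be a fibered solid torus in
$S^3$, with $C_i$ as a regular fiber.  Its regular fibers are
$(q,r)$ curves with respect to the preferred framing, with $r$ coprime
to $q$, and two of them have linking number $\pm qr\neq 0$.  But $C_i$
and $\lambda_i$ are regular fibers with linking number zero.
\end{proof}

\subsection{Torus decomposition and geometric type}

\begin{theorem}
Let $K$ be a knot or link in $S^3$ with a diagram satisfying $(*)$,
whose augmentation $L$ is reduced and non--split.  Let $\TT$ be the
JSJ family of tori of $S^3-L$.  Then the exterior of $K$ is
irreducible with incompressible boundary, and:
\begin{enumerate}
\item Each torus of $\TT$ may be taken invariant under the reflection
of $S^3-L$, and is essential in $S^3-K$.
\item Twisting turns each collar into $T^2\times I$.  It turns every
other piece into a piece of the same geometric type, hyperbolic or
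Seifert fibered.
\item Each collar is bounded by two tori of $\TT$.  Deleting one of
these for each collar gives the JSJ family of $S^3-K$.
\end{enumerate}
\label{thm:main}
\end{theorem}

\begin{proof}
Invariance was shown at the start of this section, and (2) follows
from Lemmas \ref{lemma:hyp-piece} and \ref{lemma:sf-piece}.  By the
same lemmas, each $X(s)$ is irreducible with incompressible boundary.
The exterior of $K$ is obtained by gluing these manifolds along $\TT$.
So it too is irreducible with incompressible boundary, and the tori of
$\TT$ remain incompressible.

Adjacent Seifert fibered pieces of $N$ have different fiber slopes on
their common torus, so they have opposite types.  Collars have type
$-$, so no two collars are adjacent.  Delete one boundary torus of
each collar.  The remaining tori cut the exterior of $K$ into
hyperbolic and Seifert fibered pieces, none of which is a solid torus
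or $T^2\times I$.  To see that they form the JSJ family, we must check
that fibers of adjacent Seifert fibered pieces do not match.  This is
clear for pieces that were already adjacent in $N$, since their
fibrations extend over the fillings.

So let $X$ be a collar with boundary $T_i\cup T'\cup T''$, and suppose
both its neighbors are Seifert fibered.  They have type $+$, so their
fibers are the slopes $p'$ and $p''$ of $\D (P\cap X)$ on $T'$ and
$T''$.  In $H_1(X;\QQ)$, the classes $p'$ and $p''$ are fixed by
$\sigma_*$.  They are linearly independent, since they project to
nonzero multiples of two different boundary classes of the pair of
pants.  Suppose $p'$ and $p''$ were parallel in $X(s)$.  Then some
nonzero combination of them would vanish in
$H_1(X(s);\QQ)=H_1(X;\QQ)/\langle s_i\rangle$, and so $s_i$ would be
fixed by $\sigma_*$.  As $H_1(T_i;\QQ)$ injects into $H_1(X;\QQ)$, the
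slope $s_i$ would be parallel to $\D P$.  This contradicts $c_i>0$.

Thus (3) holds.  Every torus of $\TT$ is parallel to a JSJ torus of
$S^3-K$, so is essential, and this completes (1).
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $S^3-K$ is hyperbolic
if and only if $S^3-L$ is, and is Seifert fibered if and only if
$S^3-L$ is.  If $K$ is a knot, then it is nontrivial.  If it is a
torus knot, then the diagram has only one generalized twist region.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the two JSJ families are empty together,
and in that case the geometric types agree.  The boundary of the
exterior of $K$ is incompressible, so $K$ is not the unknot.  If $N$
is Seifert fibered, it has only one crossing circle, by Lemma
\ref{lemma:sf-piece}.
\end{proof}

\begin{remark}
Theorem 6.4 of \cite{purcell:tor} is phrased in terms of a sublink of
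$L$ that omits certain crossing circles.  In our statement, the
crossing circles that do not affect the decomposition are those in
collars.  When $K$ is a knot, each torus of $\TT$ bounds a solid torus
containing $K$, as does any essential torus in a knot complement.  The
statement in \cite{purcell:tor} adds that these solid tori are nested.
We do not claim this, as it fails for composite knots.  For the
connected sum of two $(2,7)$ torus knots, the two JSJ tori bound
disjoint knot exteriors, so neither solid torus contains the other.
\end{remark}

\section{Three half--twists}
\label{sec:example}

We finish by showing that the first clause of $(*)$ is sharp, both in
Corollary \ref{cor:hyp} and in Theorem \ref{thm:main}.

\begin{theorem}
The $(2,5)$ torus knot has a diagram with two generalized twist
regions, each with three half--twists, whose augmentation is reduced
and hyperbolic and has no belted crossing circle.
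\label{thm:example}
\end{theorem}

\begin{proof}
Let $a,b$ be the standard generators of the braid group on three
strands, and let $h=aba=bab$ be the half--twist.  Let $K$ be the
closure of $(bab)^3a^{-3}$.  Its diagram has one region with three
half--twists on three strands, and one with three half--twists on two
strands.  Call their crossing circles $C_1$ and $C_2$.

Since $h^2$ is central, the braid $h^3a^{-3}=h^2aba^{-2}$ is conjugate
to
\[
h^2a^{-1}b=(aba)\,ab^2=b\,(aba)\,b^2=b^2ab^3,
\]
and hence to $ab^5$.  So $K$ is the $(2,5)$ torus knot.

The circle $C_1$ is the braid axis.  Therefore the exterior of $K\cup
C_1$ is the mapping torus of the braid acting on a disk with three
holes, that is, on a four--holed sphere.  The circle $C_2$ lies in a
fiber, as the curve $\gamma$ around the first two holes.  The braid
$a$ fixes $\gamma$, and $h^3$ carries it to the curve around the last
two holes.  These two curves meet twice, so they differ by an
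elementary move in the pants graph of the fiber.  Agol
\cite[Lemma 2.3]{agol:small} showed that when the curves of a path in
the pants graph from a decomposition to its image are drilled from a
mapping torus, and no curve persists along the whole path, the result
is hyperbolic.  Here the path has a single move, and the drilled
manifold is $S^3-L$.  It is built from two regular ideal octahedra.

The linking numbers of $C_1$ and $C_2$ with $K$ are $3$ and $2$, up to
sign.  So the twisting disks meet $K$ minimally.  By hyperbolicity, no
annulus joins $\lambda_1$ to $\lambda_2$.  Thus $L$ is reduced.
Finally, no three numbers taken from $\{2,3\}$ have a signed sum equal
to zero.  By \eqref{eq:lk}, neither circle is belted.
\end{proof}

\end{document}
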